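\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cethm}{Chung--Erd\H{o}s Theorem}
\newtheorem*{chthm}{Cheliotis's Theorem}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\br}{\mathbf r}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Leb}{Leb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
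\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Lower limits of random walks]
{Lower Limits of Random Walks:\ The Chung--Erd\H{o}s Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G50, 60F15, 60B15, 11J70}

\begin{document}

\begin{abstract}
We determine how closely an arbitrary random walk returns to its starting
point.  For every step law on \(\R^d\) and every non-increasing sequence of
positive radii, the inequality \(|S_n|<r_n\) almost surely holds infinitely
often if and only if \(\sum_n\PP(|S_n|<r_n)=\infty\).  This settles a
problem going back to Chung and Erd\H{o}s, for which the known general
criteria require symmetry or Cram\'er's condition.  The theorem holds on
every group with a bi-invariant doubling metric and comes with a strong law
for the returns.  For centred steps of finite variance we convert the series
into a test on the characteristic function, and we identify exactly the laws
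for which the original Chung--Erd\H{o}s test is correct.  For a coin with
irrational bias, that test is correct if and only if the continued-fraction
denominators of the bias satisfy \(\sum_j\sqrt{q_{j+1}}/q_j<\infty\).
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Let \(X,X_1,X_2,\ldots\) be independent, identically distributed random
vectors in \(\R^d\), and put
\[
 S_n:=X_1+\cdots+X_n,\qquad \varphi(t):=\E e^{it\cdot X}.
\]
By a \emph{radius sequence} we mean a non-increasing sequence
\(\br=(r_n)_{n\ge1}\) of positive numbers.  The lower limit problem is to
decide whether
\begin{equation}\label{eq:return}
 |S_n|<r_n
\end{equation}
holds for infinitely many \(n\), and thereby to compute
\[
 \Lambda(\br):=\liminf_{n\to\infty}\frac{|S_n|}{r_n}.
\]

For constant radii this is the question of recurrence.  Chung and Fuchs
\cite{CF51} showed that the walk is recurrent exactly when
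\(\sum_n\PP(|S_n|<r)\) diverges.  Radii tending to zero were first
considered by Chung and Erd\H{o}s \cite[Theorem~3]{CE47}.

\begin{cethm}
Let \(d=1\).  Suppose that \(\E X=0\), that \(\E|X|^5<\infty\), and that the
law of \(X\) has a nonzero absolutely continuous part.  If
\(\sqrt n\,r_n\) decreases to zero, then almost surely
\[
 \Lambda(\br)=
 \begin{cases}
  0&\text{if }\sum_n r_n/\sqrt n=\infty,\\
  +\infty&\text{if }\sum_n r_n/\sqrt n<\infty.
 \end{cases}
\]
\end{cethm}

Petrov \cite{Pet79} reduced the assumptions on the law to zero mean, finite
variance and \emph{Cram\'er's condition}
\(\limsup_{|t|\to\infty}|\varphi(t)|<1\).  Still under Cram\'er's
condition, Cheliotis \cite{Che06} allowed all radius sequences, stable
domains of attraction with zero centring, and planar walks.  Related
results on return times to small intervals are due to P\`ene, Saussol and
Zweim\"uller \cite{PSZ13}.

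Without Cram\'er's condition, the arithmetic of the step law enters.  Chung
and Erd\H{o}s met this already for the centred number of heads in tosses of
a coin with bias \(p\).  There they proved the convergence half of their
test only under arithmetic restrictions on \(p\), which hold for quadratic
irrationals.  The general problem is formulated in \cite[\S1]{Che06}.

\begin{question}
Given an arbitrary step law, which radius sequences satisfy
\(\Lambda(\br)=0\) almost surely?
\end{question}

Cheliotis gave the answer for symmetric laws
\cite[Theorem~1 and \S3]{Che06}.

\begin{chthm}
Let \(d\le2\), and suppose that \(X\) and \(-X\) have the same law.  For
every radius sequence, almost surely
\[
 \Lambda(\br)=
 \begin{cases}
  0&\text{if }\sum_n\PP(|S_n|<r_n)=\infty,\\
  +\infty&\text{if }\sum_n\PP(|S_n|<r_n)<\infty.
 \end{cases}
\]
\end{chthm}

The proofs in \cite{Che06} rest on an estimate of the form
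\begin{equation}\label{eq:domination}
 \sup_x\PP(|S_n-x|<r)\le C\,\PP(|S_n|<r),
\end{equation}
obtained either from a local limit theorem or from the positivity of
\(\varphi^n\) at even times.  In general \eqref{eq:domination} is false.
For a coin with irrational bias \(p\), its right side vanishes whenever
\(np\) is at distance at least \(r\) from \(\Z\).

We answer the question with no assumption on the step law.  The argument
does not even need the steps to commute.

\subsection{The main theorem}

Let \(G\) be a group with identity \(e\), equipped with a separable metric
\(\rho\) that is invariant under left and right translations.  Write
\(|g|:=\rho(g,e)\), so that \(|h^{-1}gh|=|g|\) for all \(g,h\in G\).

\medskip
\noindent\textbf{The doubling condition.}
We assume that there is an integer \(D\ge1\) such that, for every \(r>0\),
the ball \(\{g:|g|<r\}\) is covered by \(D\) open balls of radius \(r/2\).
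Examples are \(\R^d\) with any norm, compact connected Lie groups with a
bi-invariant Riemannian metric, the \(p\)-adic numbers, and finite products
of these.

\medskip
For independent, identically distributed \(X,X_1,X_2,\ldots\) in \(G\), put
\(S_0:=e\) and \(S_n:=X_1\cdots X_n\).  Given a radius sequence, define
\(\Lambda(\br)\) as before, and set
\[
 A_n:=\{|S_n|<r_n\},\qquad U_n:=1+\sum_{j=1}^n\PP(A_j).
\]

\begin{thm}\label{thm:main}
For every step law on \(G\) and every radius sequence,
\[
 \PP(|S_n|<r_n\text{ for infinitely many }n)=
 \begin{cases}
  0&\displaystyle\text{if }\sum_{n=1}^\infty\PP(|S_n|<r_n)<\infty,\\[10pt]
  1&\displaystyle\text{if }\sum_{n=1}^\infty\PP(|S_n|<r_n)=\infty.
 \end{cases}
\]
In the second case, almost surely
\begin{equation}\label{eq:strong-law}
 \lim_{N\to\infty}\frac1{\log U_N}\sum_{n=1}^N\frac{\one_{A_n}}{U_n}=1.
\end{equation}
\end{thm}

\begin{rem}[The weights]
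Returns tend to arrive in clusters, and \(DU_n\) bounds the expected size
of a cluster that starts at time \(n\) and is observed until time \(2n\).
The weights \(1/U_n\) compensate for this.  For visits of an integer-valued
walk to a fixed point, a law of the form \eqref{eq:strong-law} goes back to
Chung and Erd\H{o}s \cite{CE51}.
\end{rem}

\begin{rem}[Other targets]
The proof applies unchanged to any decreasing sequence of nonempty,
conjugation-invariant Borel sets \(B_n\), provided that each \(B_n\) is
covered by \(D\) Borel sets \(C\) with \(C^{-1}C\subset B_n\).  In \(\R^d\)
this includes every decreasing sequence of origin-symmetric convex bodies,
with \(D=5^d\).
\end{rem}

\subsection{Applications}

Three kinds of consequences are derived in Part~I.

\medskip
\noindent\emph{The value of the lower limit.}
By Corollary~\ref{cor:value}, every walk satisfies
\[
 \Lambda(\br)=\inf\Bigl\{c>0:\sum_n\PP(|S_n|<cr_n)=\infty\Bigr\}
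 \quad\text{almost surely}.
\]
This answers the question above.  Corollary~\ref{cor:compact} gives a
Khintchine-type divergence theorem for symmetric walks on compact Lie
groups, with no spectral gap or Diophantine hypothesis.

\medskip
\noindent\emph{A test on the characteristic function.}
A walk whose steps span at least three dimensions is transient, so the
cases of interest are \(d=1\) and \(d=2\).  Consider the condition
\begin{equation}\tag{\textbf{V}}\label{eq:V}
 \E X=0,\qquad \E|X|^2<\infty,\qquad
 \text{the covariance matrix is nonsingular}.
\end{equation}
Theorem~\ref{thm:fourier} states that, if \(X\) satisfies \eqref{eq:V} or is
symmetric, then \(\Lambda(\br)\) is almost surely \(0\) or \(+\infty\)
according as
\[
 \sum_{n=1}^\infty r_n^d\,
 \Leb\{t\in\R^d:|t|\le1/r_n,\ |1-\varphi(t)|\le1/n\}
\]
diverges or converges.

\medskip
\noindent\emph{The Chung--Erd\H{o}s test.}
Under \eqref{eq:V} alone, divergence of \(\sum_n(r_n/\sqrt n)^d\) implies
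\(\Lambda(\br)=0\).  Theorem~\ref{thm:classical} proves this and gives a
necessary and sufficient condition on \(\varphi\) for the converse to hold
for all radius sequences.  For a coin with irrational bias \(p\), whose
convergents have denominators \(q_j\), the condition becomes
\[
 \sum_j\frac{\sqrt{q_{j+1}}}{q_j}<\infty.
\]
Corollary~\ref{cor:coin} also gives the correct series for every
irrational \(p\).

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

Only the divergent case needs an argument.  For \(k\ge0\), put
\begin{equation}\label{eq:blocks}
 Z_k:=\sum_{2^k\le n<2^{k+1}}\frac{\one_{A_n}}{U_n},
 \qquad M_k:=\E Z_k.
\end{equation}
The series \(\sum_kM_k\) diverges together with \(\sum_n\PP(A_n)\).
Division of a block expectation by a cluster size also appears in Kesten's
work on limit points of normalized walks \cite{Kes70}.  Kim and Neckrasov
\cite{KN26} combine it with quasi-independence on average for toral
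translations.

We estimate single blocks and pairs of blocks by different methods.  Within
one block, the first-entrance argument of Chung and Fuchs gives a version
of \eqref{eq:domination} summed over time.  This version holds for all
walks, and it yields
\[
 \E Z_k^2\le2DM_k.
\]

For two blocks we do not compare balls at all.  A cyclic permutation of
\(X_1,\ldots,X_n\) replaces \(S_n\) by a conjugate, and so preserves
\(A_n\).  Hence, for \(k<\ell\), the covariance of \(Z_k\) with \(Z_\ell\) is
unchanged if \(Z_k\) is computed from a later stretch of the first
\(2^\ell\) steps.  There are \(2^{\ell-k-1}\) disjoint stretches, and
averaging over them gives
\[
 |\Cov(Z_k,Z_\ell)|\le2^{-(\ell-k-1)/2}\sqrt{\Var Z_k\,\Var Z_\ell}.
\]
This extends the maximal correlation inequality of Dembo, Kagan and Shepp
for two partial sums \cite{DKS01}.  Cyclic permutations are a classical
tool of fluctuation theory; see \cite{Spi56}.  The two estimates show that
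\(\sum_{k<K}Z_k\) has variance at most \(16D\) times its mean, and
Chebyshev's inequality completes the proof.

\medskip
\noindent\textbf{Organization.}
In Part~I we take Theorem~\ref{thm:main} for granted.
Section~\ref{sec:value} computes \(\Lambda(\br)\),
Section~\ref{sec:fourier} proves the test on \(\varphi\), and
Section~\ref{sec:classical} treats the Chung--Erd\H{o}s test and coin
tossing.  Part~II, which is independent of Part~I, contains the one-block
estimate in Section~\ref{sec:block} and the rest of the proof in
Section~\ref{sec:QIA}.  Open problems are collected in
Section~\ref{sec:conclusion}.

\medskip
\noindent\textbf{Conventions.}
From now on \(\R^d\) carries the supremum norm \(|\cdot|\), and
\(\inf\varnothing=+\infty\).  The notation \(x\ll y\) means \(x\le Cy\), and
\(x\asymp y\) means \(x\ll y\ll x\).  The constant \(C\) may depend on the
group and the step law; any other dependence is shown by a subscript.

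\part{Applications}

\section{The value of the lower limit}\label{sec:value}

\begin{cor}\label{cor:value}
For every step law on \(G\) and every radius sequence, almost surely
\[
 \Lambda(\br)=\inf\Bigl\{c>0:\sum_n\PP(|S_n|<cr_n)=\infty\Bigr\}.
\]
In particular, \(\Lambda(\br)=0\) almost surely if and only if this series
diverges for every \(c>0\).
\end{cor}

\begin{proof}
Call the infimum \(c_*\), and apply Theorem~\ref{thm:main} to \((cr_n)\)
for each positive rational \(c\).  If \(c>c_*\), then almost surely
\(|S_n|/r_n<c\) infinitely often.  If \(c<c_*\), then almost surely
\(|S_n|/r_n\ge c\) for all large \(n\).
\end{proof}

\begin{cor}\label{cor:compact}
Let \(G\) be a compact connected Lie group of dimension \(m\ge1\) with a
bi-invariant Riemannian metric.  Suppose that \(X\) and \(X^{-1}\) have the
same law.  If a radius sequence satisfies \(\sum_nr_n^m=\infty\), then
\(\Lambda(\br)=0\) almost surely.
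\end{cor}

\begin{proof}
The element \(S_n':=(X_{n+1}\cdots X_{2n})^{-1}\) is an independent copy of
\(S_n\), and \(|S_{2n}|=\rho(S_n,S_n')\).  For \(0<r\le1\), partition \(G\)
into \(O(r^{-m})\) Borel sets \(C\) of diameter less than \(r\).  By the
Cauchy--Schwarz inequality,
\[
 \PP(|S_{2n}|<r)\ge\sum_C\PP(S_n\in C)^2\gg r^m.
\]
Monotonicity gives \(\sum_nr_{2n}^m=\infty\), so
Corollary~\ref{cor:value} applies.
\end{proof}

\section{A test on the characteristic function}\label{sec:fourier}

In this section and the next, \(G=\R^d\) with \(d\in\{1,2\}\).  Put
\[
 \psi:=1-\varphi,\qquad a:=\Re\psi\ge0,\qquad
 V(n,T):=\Leb\{t:|t|\le T,\ |\psi(t)|\le1/n\}.
\]

\begin{thm}\label{thm:fourier}
Suppose that \(X\) satisfies \eqref{eq:V} or is symmetric.  For every radius
sequence, almost surely
\[
 \Lambda(\br)=
 \begin{cases}
  0&\text{if }\sum_nr_n^dV(n,1/r_n)=\infty,\\
  +\infty&\text{if }\sum_nr_n^dV(n,1/r_n)<\infty.
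 \end{cases}
\]
The convergent case holds for every step law.
\end{thm}

Under \eqref{eq:V}, the difficulty is that \(\varphi\) may come close to
\(1\) at many large frequencies, whose contributions to a Fourier integral
might cancel.  We sum over time with weights for which each such
contribution has positive real part, up to a bounded error.

\subsection{The set where the characteristic function is near one}

\begin{lem}\label{lem:volume}
For every step law, \(\sqrt a\) and \(\sqrt{|\psi|}\) are even and
subadditive.  Moreover, if \(n\ge4m\) and \(T'\ge T>0\), then
\begin{equation}\label{eq:volume}
 \frac{V(n,T')}{(T')^d}\le3^d\,\frac{V(m,T)}{T^d}.
\end{equation}
\end{lem}

\begin{proof}
Evenness follows from \(\psi(-t)=\overline{\psi(t)}\).  We have
\[
 \psi(t+t')=\psi(t)+\psi(t')
 -\E\bigl[(1-e^{it\cdot X})(1-e^{it'\cdot X})\bigr].
\]
Since \(\E|1-e^{it\cdot X}|^2=2a(t)\), the last term has modulus at most
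\(2\sqrt{a(t)a(t')}\).  Taking real parts and moduli gives the two
subadditivity statements.

Cover \([-T',T']^d\) by at most \((3T'/T)^d\) cubes of side \(T\).  If
\(t,t'\) lie in the same cube and \(|\psi(t)|,|\psi(t')|\le1/n\), then
\(|t-t'|\le T\) and \(|\psi(t-t')|\le4/n\le1/m\).  Thus each cube
contributes at most \(V(m,T)\) to \(V(n,T')\).
\end{proof}

Under \eqref{eq:V}, define a Euclidean norm on frequencies by
\(\|s\|^2:=\frac12\E(s\cdot X)^2\).  The inequality
\(|e^{ix}-1-ix|\le x^2/2\) gives
\begin{equation}\label{eq:near-zero}
 a(s)\le|\psi(s)|\le\|s\|^2.
\end{equation}

\begin{lem}\label{lem:local}
Assume \eqref{eq:V}, and let \(0<\eps<1/2\).  For all sufficiently small
\(\delta>0\) there is a countable set \(\mathcal T\subset\R^d\) with the
following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The balls \(B_\tau:=\{t:\|t-\tau\|\le\delta\}\),
\(\tau\in\mathcal T\), are pairwise disjoint.
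\item Outside their union, \(a(t)>\delta^2/16\).
\item For \(\tau\in\mathcal T\) and \(\|s\|\le\delta\),
\[
 \bigl|\psi(\tau+s)-\psi(\tau)-\|s\|^2\bigr|
 \le\eps\bigl(a(\tau)+\|s\|^2\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For every \(R>0\),
\[
 \E\bigl[|X|^2|1-e^{it\cdot X}|\bigr]
 \le R^2\sqrt{2a(t)}+2\E\bigl[|X|^2\one_{\{|X|>R\}}\bigr].
\]
Hence, for all sufficiently small \(\delta\),
\begin{equation}\label{eq:UI}
 \E\bigl[(s\cdot X)^2|1-e^{it\cdot X}|\bigr]\le\eps^2\|s\|^2
 \qquad(s\in\R^d,\ a(t)\le9\delta^2).
\end{equation}

Suppose that \(a(t)\le\delta^2/16\) and \(\|s\|\le2\delta\).  By
Lemma~\ref{lem:volume} and \eqref{eq:near-zero}, we have
\(a\le9\delta^2\) on the segment from \(t\) to \(t+s\).  The second
derivative of \(u\mapsto\psi(t+us)\) is
\(\E[(s\cdot X)^2e^{i(t+us)\cdot X}]\), so \eqref{eq:UI} gives
\begin{equation}\label{eq:second}
 \bigl|\partial_u^2\psi(t+us)-2\|s\|^2\bigr|\le\eps^2\|s\|^2
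 \qquad(0\le u\le1).
\end{equation}
By Taylor's formula,
\begin{equation}\label{eq:taylor}
 \bigl|\psi(t+s)-\psi(t)-s\cdot\nabla\psi(t)-\|s\|^2\bigr|
 \le\tfrac12\eps^2\|s\|^2.
\end{equation}
Since \(\E X=0\), the linear term equals
\[
 \E[(s\cdot X)\sin(t\cdot X)]+i\,\E[(s\cdot X)(1-\cos(t\cdot X))].
\]
The Cauchy--Schwarz inequality and \eqref{eq:UI} therefore give
\begin{equation}\label{eq:gradient}
 |s\cdot\nabla a(t)|\le2\|s\|\sqrt{a(t)},\qquad
 |\Im(s\cdot\nabla\psi(t))|\le\eps\|s\|\sqrt{a(t)}.
\end{equation}

Let \(\mathcal T\) be the set of critical points \(\tau\) of \(a\) with
\(a(\tau)\le\delta^2/16\).  If two distinct such points were within
\(\|\cdot\|\)-distance \(2\delta\), then by \eqref{eq:second} the function
\(a\) would be strictly convex on the segment joining them, which is
impossible.  This proves (i), and also that \(\mathcal T\) is countable.

If \(a(t)\le\delta^2/16\) and \(\|s\|=\delta\), then \eqref{eq:taylor} and
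\eqref{eq:gradient} give
\[
 a(t+s)-a(t)\ge-\tfrac12\delta^2+(1-\tfrac12\eps^2)\delta^2>0.
\]
Thus the minimum of \(a\) over the ball of radius \(\delta\) about \(t\) is
attained at an interior point.  That point belongs to \(\mathcal T\), which
proves (ii).

Finally, \(\nabla a(\tau)=0\) for \(\tau\in\mathcal T\).  By
\eqref{eq:taylor} and \eqref{eq:gradient}, the left side of (iii) is at most
\(\eps\|s\|\sqrt{a(\tau)}+\frac12\eps^2\|s\|^2\), and this is at most
\(\eps(a(\tau)+\|s\|^2)\).
\end{proof}

\subsection{A positivity estimate}

For real \(N\ge1\), define, using the principal branch,
\[
 F_N(t):=\bigl(N^{-1}+\psi(t)\bigr)^{-5/4}.
\]
The binomial series gives
\begin{equation}\label{eq:series}
 F_N=\sum_{n=0}^\infty w_N(n)\varphi^n,\qquad
 w_N(n):=\frac{\Gamma(n+5/4)}{\Gamma(5/4)\,n!}
 \Bigl(1+\frac1N\Bigr)^{-n-5/4}.
\end{equation}
The weights are positive and summable.  By Stirling's formula,
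\begin{equation}\label{eq:weights}
 w_N(n)\ll(n+1)^{1/4}\quad(n\ge0),\qquad
 w_N(n)\gg N^{1/4}\quad(N\le n\le2N).
\end{equation}
We also have
\begin{equation}\label{eq:weight-tail}
 \frac{w_N(n)}{w_{2N}(n)}
 =\Bigl(1-\frac1{2N+2}\Bigr)^{n+5/4}\le e^{-n/(4N)}.
\end{equation}

As a test function we take
\[
 K(x):=\prod_{i=1}^d(1-|x_i|)_+\,e^{-|x_i|},
 \qquad 0\le K(x)\le\one_{\{|x|<1\}}.
\]
Each factor is the characteristic function of the convolution of the
densities \((1-\cos t)/(\pi t^2)\) and \(1/(\pi(1+t^2))\).  The logarithm of
the latter density is \(1\)-Lipschitz.  Hence \(K\) is the characteristic
function of a positive probability density \(\kappa\) on \(\R^d\) with
\begin{equation}\label{eq:kappa}
 e^{-d|s|}\le\frac{\kappa(t+s)}{\kappa(t)}\le e^{d|s|}
 \qquad(s,t\in\R^d).
\end{equation}
Put \(\kappa_r(t):=r^d\kappa(rt)\), so that
\(\E K(S_n/r)=\int\varphi^n\kappa_r\).  Define
\[
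 H(N,r):=\sum_{n=0}^\infty w_N(n)\,\E K(S_n/r)=\int F_N\kappa_r,
 \qquad
 J(N,r):=\int|F_N|\kappa_r.
\]

\begin{prop}\label{prop:positivity}
If \(X\) satisfies \eqref{eq:V} or is symmetric, then uniformly in \(N\ge1\)
and \(0<r\le1\),
\[
 H(N,r)\le J(N,r)\ll H(N,r).
\]
\end{prop}

\begin{proof}
The first inequality is clear.  If \(X\) is symmetric, then \(F_N>0\) and
\(H=J\).  Assume \eqref{eq:V} from now on.

We begin with a model integral.  For \(\Re z>0\), put
\(g_z(s):=(z+\|s\|^2)^{-5/4}\), and let
\(\beta:=5/4-d/2\in\{1/4,3/4\}\).  Scaling for real \(z\), followed by
analytic continuation, gives
\[
 \int_{\R^d}g_z=C_0z^{-\beta}
\]
with a constant \(C_0>0\).  Since
\(|z+\|s\|^2|\ge(|z|+\|s\|^2)/\sqrt2\), we also have
\(\int|g_z|\le2^{5/8}C_0|z|^{-\beta}\).  Now
\(|\arg z^{-\beta}|\le3\pi/8\) and \(2^{-5/8}\cos(3\pi/8)>1/5\), so
\(\Re\int g_z\ge\frac15\int|g_z|\).  Using \(|g_z(s)|\le\|s\|^{-5/2}\), we
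obtain, for every \(\delta>0\),
\begin{equation}\label{eq:model}
 \Re\int_{\|s\|\le\delta}g_z
 \ge\frac15\int_{\|s\|\le\delta}|g_z|-C_\delta,
 \qquad
 C_\delta:=\int_{\|s\|>\delta}\|s\|^{-5/2}\,ds<\infty.
\end{equation}

Take \(\eps,\delta,\mathcal T\) as in Lemma~\ref{lem:local}.  For
\(\tau\in\mathcal T\), put \(z:=N^{-1}+\psi(\tau)\).  Since
\(|z+\|s\|^2|\ge a(\tau)+\|s\|^2\), part (iii) of that lemma gives
\[
 \left|\frac{N^{-1}+\psi(\tau+s)}{z+\|s\|^2}-1\right|\le\eps
 \qquad(\|s\|\le\delta).
\]
The numerator and denominator lie in the right half-plane, so the principal
power of the quotient is the quotient of the principal powers.  By
\eqref{eq:kappa} and \(r\le1\), we may therefore fix \(\eps\) and then
\(\delta\), depending only on the step law, so that
\[
 \left|\frac{F_N(\tau+s)\kappa_r(\tau+s)}{g_z(s)\kappa_r(\tau)}-1\right|
 \le\frac1{10}\qquad(\|s\|\le\delta).
\]
Together with \eqref{eq:model}, this yields
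\begin{align*}
 \Re\int_{B_\tau}F_N\kappa_r
 &\ge\kappa_r(\tau)
   \Bigl(\frac1{10}\int_{\|s\|\le\delta}|g_z|-C_\delta\Bigr)\\
 &\ge\frac1{11}\int_{B_\tau}|F_N|\kappa_r-C\int_{B_\tau}\kappa_r.
\end{align*}
In the last step we used \(\kappa_r(\tau)\ll\int_{B_\tau}\kappa_r\), which
follows from \eqref{eq:kappa}.

Outside the balls \(B_\tau\) we have \(|F_N|\le(\delta^2/16)^{-5/4}\).  After
enlarging \(C\), we thus have \(\Re F_N\ge\frac1{11}|F_N|-C\) there.  The
balls are disjoint and \(\int\kappa_r=1\), so adding the contributions gives
\[
 H(N,r)\ge\tfrac1{11}J(N,r)-C.
\]
Finally, \(H(N,r)\ge w_N(0)\ge2^{-5/4}\), so the constant \(C\) is itself
\(O(H(N,r))\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fourier}}

Write \(v_n:=r_n^dV(n,1/r_n)\).

\begin{proof}[Proof of the divergent case]
For \(L\ge1\), the inequality \(\Re\psi\ge0\) implies
\(|F_{LN}|\le L^{5/4}|F_N|\), and hence
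\begin{equation}\label{eq:J-doubling}
 J(LN,r)\le L^{5/4}J(N,r).
\end{equation}
Let \(0<r\le1\).  By \eqref{eq:weight-tail}, \eqref{eq:J-doubling} and
Proposition~\ref{prop:positivity},
\[
 \sum_{n>LN}w_N(n)\,\E K(S_n/r)\le e^{-L/4}H(2N,r)\ll e^{-L/4}H(N,r).
\]
Fix \(L\), depending only on the step law, for which the left side is at
most \(\frac12H(N,r)\).  For an integer \(m\ge L\), take \(N=m/L\).  Then
\eqref{eq:J-doubling}, Proposition~\ref{prop:positivity} and
\eqref{eq:weights} give
\begin{equation}\label{eq:J-upper}
 J(m,r)\ll H(m/L,r)\ll1+\sum_{n=1}^mn^{1/4}\,\PP(|S_n|<r).
\end{equation}

Let \(0<c\le\min\{1,1/r_1\}\), and take \(r=cr_m\).  On the set defining
\(V(m,1/r_m)\), we have \(|F_m|\ge(m/2)^{5/4}\) and, by \eqref{eq:kappa},
\(\kappa_r\gg(cr_m)^d\).  Thus \(J(m,cr_m)\gg_cm^{5/4}v_m\).  Since
\(r_m\le r_n\) for \(n\le m\), it follows from \eqref{eq:J-upper} that
\[
 \sum_{m\ge L}v_m
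 \ll_c\sum_{m\ge1}m^{-5/4}
   \Bigl(1+\sum_{n=1}^mn^{1/4}\,\PP(|S_n|<cr_n)\Bigr)
 \ll1+\sum_{n\ge1}\PP(|S_n|<cr_n).
\]
If \(\sum_mv_m=\infty\), the last series therefore diverges for all small
\(c\).  Corollary~\ref{cor:value} gives \(\Lambda(\br)=0\) almost surely.
\end{proof}

\begin{proof}[Proof of the convergent case]
Here the step law is arbitrary.  The characteristic function
\(\widetilde K\) of the density \(\prod_i(1-|t_i|)_+\) is nonnegative, and
it is bounded away from zero on \(\{|x|\le1\}\).  Fix \(c\ge1\), and let
\(N\) be a positive integer.  By \eqref{eq:series}, \eqref{eq:weights} and
monotonicity,
\begin{align*}
 N^{1/4}\sum_{n=N}^{2N}\PP(|S_n|<cr_n)
 &\ll\sum_{n=0}^\infty w_N(n)\,\E\widetilde K\Bigl(\frac{S_n}{cr_N}\Bigr)\\
 &\le(cr_N)^d\int_{|t|\le1/r_N}|F_N(t)|\,dt.
\end{align*}
The integrand satisfies
\[
 |F_N|\le\min\{N,1/|\psi|\}^{5/4}
 \ll1+\sum_{4\le m\le N}m^{1/4}\one_{\{|\psi|\le1/m\}}.
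\]
For \(4\le m\le N\), inequality \eqref{eq:volume} gives
\(r_N^dV(m,1/r_N)\le3^dv_{\lfloor m/4\rfloor}\).  Summing over \(N=2^k\), we
obtain
\[
 \sum_{n\ge1}\PP(|S_n|<cr_n)
 \ll_c\sum_{k\ge0}2^{-k/4}
   \Bigl(1+\sum_{4\le m\le2^k}m^{1/4}v_{\lfloor m/4\rfloor}\Bigr)
 \ll1+\sum_{m\ge1}v_m.
\]
If \(\sum_mv_m<\infty\), this is finite for every \(c\ge1\), so
\(\Lambda(\br)=+\infty\) almost surely.
\end{proof}

\section{The Chung--Erd\H{o}s test}\label{sec:classical}

Assume \eqref{eq:V}.  We say that the \emph{Chung--Erd\H{o}s test is exact}
for \(X\) if, for every radius sequence, almost surely
\[
 \Lambda(\br)=
 \begin{cases}
  0&\text{if }\sum_n(r_n/\sqrt n)^d=\infty,\\
  +\infty&\text{if }\sum_n(r_n/\sqrt n)^d<\infty.
 \end{cases}
\]
We have \(\psi(t)\sim\|t\|^2\) as \(t\to0\).  Fix any \(t_0>0\) such that
\(\psi(t)\ne0\) for \(0<|t|\le t_0\).  Then \(|\psi(t)|\asymp|t|^2\) on this
range; implied constants in this section may depend on \(t_0\).  Define
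the non-decreasing sequence
\[
 \theta_n:=\inf\{|t|:|t|\ge t_0,\ |1-\varphi(t)|\le1/n\}\in[t_0,+\infty].
\]

\begin{thm}\label{thm:classical}
Let \(d\in\{1,2\}\), and assume \eqref{eq:V}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every radius sequence with \(\sum_n(r_n/\sqrt n)^d=\infty\) satisfies
\(\Lambda(\br)=0\) almost surely.
\item The Chung--Erd\H{o}s test is exact for \(X\) if and only if
\begin{equation}\label{eq:theta}
 \sum_{n=1}^\infty(\theta_n\sqrt n)^{-d}<\infty.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:near-zero}, we have \(V(n,1/r_n)\gg n^{-d/2}\) for all large
\(n\).  Hence (a) follows from Theorem~\ref{thm:fourier}.

Suppose that \eqref{eq:theta} holds.  For \(n\ge4\), put
\(m=\lfloor n/4\rfloor\) and \(T=\min\{1/r_n,\theta_m/2\}\).  Since
\(T<\theta_m\), we have \(V(m,T)\le V(m,t_0)\ll m^{-d/2}\).  By
\eqref{eq:volume},
\[
 r_n^dV(n,1/r_n)\ll T^{-d}m^{-d/2}
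 \ll(r_n/\sqrt n)^d+(\theta_m\sqrt m)^{-d}.
\]
Theorem~\ref{thm:fourier} now gives the convergence half of the test, and
(a) gives the other half.

Suppose instead that the series in \eqref{eq:theta} diverges.  Then every
\(\theta_n\) is finite, and the infimum defining it is attained.  Put
\(E_n:=\{s:\|s\|\le1/(2\sqrt n)\}\), and choose \(n_0\) such that
\(E_n\subset\{|s|<t_0/2\}\) for \(n\ge n_0\).  We claim that
\begin{equation}\label{eq:multiples}
 V(n,h\theta_{4h^2n})\gg hn^{-d/2}
 \qquad\text{for all integers }h\ge1,\ n\ge n_0.
\end{equation}
Indeed, choose \(t\) with \(|t|=\theta_{4h^2n}\) and
\(|\psi(t)|\le1/(4h^2n)\).  The sets \(jt+E_n\), \(0\le j<h\), are disjoint
and lie in the cube of radius \(h|t|\) about the origin.  For \(s\in E_n\),
Lemma~\ref{lem:volume} and \eqref{eq:near-zero} give
\[
 \sqrt{|\psi(jt+s)|}\le\frac j{2h\sqrt n}+\frac1{2\sqrt n}\le\frac1{\sqrt n}.
\]
This proves \eqref{eq:multiples}.

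The terms in \eqref{eq:theta} are non-increasing, so
\(\sum_n(\theta_{4h^2n}\sqrt n)^{-d}=\infty\) for each fixed \(h\).  Starting
from \(N_1=n_0\), we can therefore define
\[
 r_n:=\bigl(2^i\theta_{4^{i+1}n}\bigr)^{-1}\qquad(N_i\le n<N_{i+1}),
\]
where \(N_{i+1}\) is the least integer for which
\[
 \sigma_i:=\sum_{N_i\le n<N_{i+1}}(r_n/\sqrt n)^d\ge2^{-i}.
\]
Put \(r_n:=r_{n_0}\) for \(n<n_0\).  This is a radius sequence.  Each term of
\(\sigma_i\) is at most \((2^it_0)^{-d}\), so \(\sigma_i\ll2^{-i}\) and
\(\sum_n(r_n/\sqrt n)^d<\infty\).  On the other hand,
\eqref{eq:multiples} with \(h=2^i\) gives
\[
 \sum_{N_i\le n<N_{i+1}}r_n^dV(n,1/r_n)\gg2^i\sigma_i\ge1
\]
for every \(i\).  By Theorem~\ref{thm:fourier}, \(\Lambda(\br)=0\) almost
surely, so the test is not exact.
\end{proof}

\begin{rem}[Comparison with Cram\'er's condition]
Cram\'er's condition forces \(\theta_n=+\infty\) for all large \(n\), which
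is far stronger than \eqref{eq:theta}.  It is enough that
\(|1-\varphi(t)|\ge|t|^{-\eta}\) for all large \(|t|\), with some
\(\eta\in(0,2)\) if \(d=1\) and with any \(\eta>0\) if \(d=2\).
\end{rem}

We now turn to coin tossing.  Let \(p\in(0,1)\) be irrational, and let
\[
 \PP(X=1-p)=p,\qquad\PP(X=-p)=1-p.
\]
Write \(\langle x\rangle\) for the distance from \(x\) to \(\Z\), let
\(q_j\) be the denominators of the convergents of \(p\), and put
\[
 R_p(T,\eps):=\#\{q\in\Z:|q|\le T,\ \langle qp\rangle\le\eps\}\ge1.
\]

\begin{cor}\label{cor:coin}
For this walk and every radius sequence, \(\Lambda(\br)\) is almost surely
\(0\) or \(+\infty\) according as
\[
 \sum_{n=1}^\infty\frac{r_n}{\sqrt n}\,R_p(1/r_n,1/n)
\]
diverges or converges.  The Chung--Erd\H{o}s test is exact if and only if
\begin{equation}\label{eq:cf}
 \sum_j\frac{\sqrt{q_{j+1}}}{q_j}<\infty.
\end{equation}
\end{cor}

\begin{proof}
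Write \(t=2\pi q+s\) with \(q\in\Z\) and \(|s|\le\pi\); note that
\(|t|\ge\pi|q|\).  We have
\[
 \varphi(t)=e^{-2\pi iqp}\varphi(s),\qquad
 |\varphi(s)|^2=1-2p(1-p)(1-\cos s).
\]
Thus \(|\psi(t)|\ge1-|\varphi(s)|\gg s^2\), while \(\psi(t)\) differs from
\(1-e^{-2\pi iqp}\) by a term of modulus \(|\psi(s)|\ll s^2\).  Hence there is
\(C\ge1\) such that
\begin{equation}\label{eq:coin-psi}
 C^{-1}\bigl(s^2+\langle qp\rangle\bigr)\le|\psi(t)|
 \le C\bigl(s^2+\langle qp\rangle\bigr).
\end{equation}
For all large \(n\) and all \(T\ge1/r_1\), it follows that
\[
 R_p\Bigl(\frac T{4\pi},\frac1{2Cn}\Bigr)\ll\sqrt n\,V(n,T)
 \ll R_p\Bigl(T,\frac Cn\Bigr).
\]
Moreover, \(R_p(bT,b\eps)\ll_bR_p(T,\eps)\) for \(b\ge1\).  To see this,
assign to each \(q\) counted on the left the point \((q,qp-u)\), where \(u\)
is the integer nearest to \(qp\).  These points lie in \(O_b(1)\) rectangles
with sides \(T\) and \(\eps\), and differences of integers \(q\) assigned to
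one rectangle are counted by \(R_p(T,\eps)\).  Consequently
\(\sqrt n\,V(n,T)\asymp R_p(T,1/n)\), and the first assertion follows from
Theorem~\ref{thm:fourier}.

For the second, take \(t_0=\pi\), and let \(Q(x)\) be the least \(q\ge1\)
with \(\langle qp\rangle\le1/x\).  By \eqref{eq:coin-psi}, for large \(n\),
\[
 \pi Q(n/C)\le\theta_n\le2\pi Q(Cn).
\]
Since \(Q\) is non-decreasing, \eqref{eq:theta} is equivalent to the
convergence of \(\int_1^\infty dx/(Q(x)\sqrt x)\).  Put
\(x_j:=1/\langle q_jp\rangle\).  For \(j\ge2\), the standard properties of
convergents give \(q_{j+1}\le x_j\le2q_{j+1}\), and \(Q(x)=q_j\) for
\(x_{j-1}<x\le x_j\).  Therefore
\[
 \int_{x_2}^\infty\frac{dx}{Q(x)\sqrt x}
 =2\sum_{j\ge3}\frac{\sqrt{x_j}-\sqrt{x_{j-1}}}{q_j}.
\]
The \(q_j\) grow at least geometrically, so
\(\sum_j\sqrt{x_{j-1}}/q_j\ll\sum_jq_j^{-1/2}<\infty\).  Hence the integral
converges if and only if \eqref{eq:cf} holds, and
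Theorem~\ref{thm:classical} completes the proof.
\end{proof}

In particular, the test is exact when the irrationality exponent of \(p\) is
less than \(3\), and it is not exact when that exponent exceeds \(3\).

\part{Proof of the zero--one law}

We return to an arbitrary step law on \(G\), fix a radius sequence, and use
the variables \(Z_k\) and their means \(M_k\) from \eqref{eq:blocks}.

\section{Returns within one block}\label{sec:block}

The first lemma is the first-entrance estimate of \cite{CF51}, written for
groups and a finite time horizon.

\begin{lem}\label{lem:entrance}
For every \(x\in G\), \(r>0\) and integer \(n\ge0\),
\[
 \sum_{j=0}^n\PP(|xS_j|<r)\le D\sum_{j=0}^n\PP(|S_j|<r).
\]
\end{lem}

\begin{proof}
Let \(B\) be an open ball of radius \(r/2\), and put
\(\sigma:=\inf\{j\ge0:xS_j\in B\}\).  If \(\sigma=i\le j\) and \(xS_j\in B\),
then left invariance gives
\[
 |S_i^{-1}S_j|=\rho(xS_i,xS_j)<r.
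\]
The element \(S_i^{-1}S_j\) is independent of \(\{\sigma=i\}\) and has the
law of \(S_{j-i}\).  Thus
\[
 \sum_{j=0}^n\PP(xS_j\in B)
 \le\sum_{i=0}^n\PP(\sigma=i)\sum_{j=i}^n\PP(|S_{j-i}|<r)
 \le\sum_{j=0}^n\PP(|S_j|<r).
\]
Now sum over \(D\) such balls covering \(\{g:|g|<r\}\).
\end{proof}

\begin{lem}\label{lem:block}
For every \(k\ge0\), we have \(\E Z_k^2\le2DM_k\).  In particular,
\(M_k\le2D\).
\end{lem}

\begin{proof}
Fix \(n\ge1\).  For \(m\ge n\), the event \(A_m\) implies \(|S_m|<r_n\).
Conditioning on \(S_n\) and applying Lemma~\ref{lem:entrance} to the
subsequent steps, we get
\[
 \sum_{m=n}^{2n}\PP(A_n\cap A_m)
 \le D\,\PP(A_n)\sum_{j=0}^n\PP(|S_j|<r_n)
 \le D\,\PP(A_n)\,U_n.
\]
The last inequality holds because \(r_n\le r_j\) for \(1\le j\le n\).  Since
\(U_m\ge U_n\) for \(m\ge n\), it follows that
\[
 \E Z_k^2
 \le2\sum_{2^k\le n<2^{k+1}}\frac1{U_n^2}\sum_{m=n}^{2n}\PP(A_n\cap A_m)
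 \le2DM_k.
\]
The second assertion follows from \(M_k^2\le\E Z_k^2\).
\end{proof}

\section{Quasi-independence of the blocks}\label{sec:QIA}

\subsection{A cyclic correlation inequality}

A \emph{class function} on \(G\) is a function invariant under conjugation.
For a single partial sum of a real walk, the following bound is contained
in \cite{DKS01}.

\begin{lem}\label{lem:cyclic}
Let \(b,L\) be positive integers, and let \(Y=f(X_1,\ldots,X_L)\) with \(f\)
real, bounded and Borel.  Let
\[
 Z=\sum_{n\in I}h_n(S_n),
\]
where \(I\) is a finite set of integers \(n\ge bL\) and the \(h_n\) are real,
bounded Borel class functions.  Then
\[
 |\Cov(Y,Z)|\le b^{-1/2}\sqrt{\Var Y\,\Var Z}.
\]
\end{lem}

\begin{proof}
For \(0\le j<b\), put \(Y_j:=f(X_{jL+1},\ldots,X_{(j+1)L})\).  These are
independent copies of \(Y\).  Fix \(j\) and \(n\in I\).  The vector
\[
 (X_{jL+1},\ldots,X_n,X_1,\ldots,X_{jL})
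\]
has the same law as \((X_1,\ldots,X_n)\).  Since \(n\ge(j+1)L\), the value of
\(f\) on its first \(L\) entries is \(Y_j\).  The ordered product of all its
entries is \(S_{jL}^{-1}S_nS_{jL}\), at which \(h_n\) takes the value
\(h_n(S_n)\).  Hence \((Y_j,h_n(S_n))\) has the same law as
\((Y,h_n(S_n))\), and
\[
 \Cov(Y_j,h_n(S_n))=\Cov(Y,h_n(S_n)).
\]
The permutation depends on \(n\), but this identity can still be summed over
\(n\in I\).  Doing so and averaging over \(j\) gives
\[
 \Cov(Y,Z)=\Cov\Bigl(\frac1b\sum_{j=0}^{b-1}Y_j,\ Z\Bigr).
\]
The average has variance \(b^{-1}\Var Y\), and the Cauchy--Schwarz
inequality finishes the proof.
\end{proof}

\begin{prop}\label{prop:variance}
For every integer \(K\ge1\),
\[
 \Var\sum_{k<K}Z_k\le16D\sum_{k<K}M_k.
\]
\end{prop}

\begin{proof}
Let \(k<\ell\).  The variable \(Z_k\) is a function of the first
\(L=2^{k+1}\) steps.  The functions
\(h_n(g)=U_n^{-1}\one_{\{|g|<r_n\}}\) are class functions, and \(Z_\ell\)
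involves only indices \(n\ge2^\ell\).  Lemma~\ref{lem:cyclic} with
\(b=2^{\ell-k-1}\), followed by Lemma~\ref{lem:block}, gives
\[
 |\Cov(Z_k,Z_\ell)|\le2^{-(\ell-k-1)/2}\,2D\sqrt{M_kM_\ell}
 \le2^{-(\ell-k-1)/2}D(M_k+M_\ell).
\]
Adding the diagonal terms, we obtain
\[
 \Var\sum_{k<K}Z_k
 \le2D\Bigl(1+2\sum_{j\ge0}2^{-j/2}\Bigr)\sum_{k<K}M_k.
\]
The factor in parentheses equals \(5+2\sqrt2<8\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
The convergent case is the first Borel--Cantelli lemma.  Suppose that
\(U_N\to\infty\), and put
\[
 W_N:=\sum_{n=1}^N\frac{\one_{A_n}}{U_n},\qquad
 y_n:=\frac{\PP(A_n)}{U_n}=1-\frac{U_{n-1}}{U_n},
\]
with \(U_0=1\).  We have \(0\le y_n\le1/2\) and
\(y_n^2\le U_{n-1}^{-1}-U_n^{-1}\).  Since
\(0\le-\log(1-y)-y\le y^2\) for \(0\le y\le1/2\), summation gives
\begin{equation}\label{eq:mean}
 0\le\log U_N-\E W_N\le1.
\end{equation}
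In particular, \(\sum_kM_k=\infty\).

For \(i\ge1\), let \(K_i\) be the least integer with
\(\sum_{k<K_i}M_k\ge i^2\), and put \(N_i:=2^{K_i}-1\).  Then
\(W_{N_i}=\sum_{k<K_i}Z_k\), and the bound \(M_k\le2D\) gives
\[
 i^2\le\E W_{N_i}\le i^2+2D.
\]
By Proposition~\ref{prop:variance} and Chebyshev's inequality, for every
\(\eps>0\),
\[
 \PP\bigl(|W_{N_i}-\E W_{N_i}|>\eps i^2\bigr)\ll\eps^{-2}i^{-2}.
\]
These probabilities are summable, so \(W_{N_i}/i^2\to1\) almost surely.
Both \(W_N\) and \(\E W_N\) are non-decreasing in \(N\).  Comparing with the
endpoints of the intervals \([N_i,N_{i+1}]\), we conclude that
\(W_N/\E W_N\to1\) almost surely.  With \eqref{eq:mean}, this is
\eqref{eq:strong-law}.  In particular \(W_N\to\infty\), so infinitely many
of the events \(A_n\) occur almost surely.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

\subsection{The role of monotonicity}

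Monotonicity of the radii enters Part~II only through
Lemma~\ref{lem:block}, but it cannot be dropped.  Take standard normal steps
on \(\R\).  Let \(r_n=1\) when \(4^k\le n\le4^k+2^k\) for some \(k\ge1\), and
\(r_n=1/n\) otherwise.  Each of these windows contributes \(\gg1\) to
\(\sum_n\PP(A_n)\), and the remaining indices contribute a finite amount.  A
solution of \eqref{eq:return} in the \(k\)-th window requires
\[
 |S_{4^k}|\le2^{2k/3}+1
 \quad\text{or}\quad
 \max_{j\le2^k}|S_{4^k+j}-S_{4^k}|>2^{2k/3}.
\]
Both events have probability \(O(2^{-k/3})\), the second by Kolmogorov's
inequality.  Thus the series diverges, although \eqref{eq:return} almost
surely has only finitely many solutions.

\subsection{Finite positive lower limits}

Corollary~\ref{cor:value} allows values strictly between \(0\) and
\(+\infty\), and on compact groups they occur.  If \(X\) is a constant badly
approximable element of \(\R/\Z\) and \(r_n=1/n\), then
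\(0<\Lambda(\br)<\infty\).  Theorem~\ref{thm:fourier} excludes such values on
the line and in the plane when the law is symmetric or satisfies
\eqref{eq:V}.  We do not know whether a hypothesis is needed there.

\begin{question}
Is \(\Lambda(\br)\in\{0,+\infty\}\) almost surely for every step law on
\(\R^d\) and every radius sequence?
\end{question}

\subsection{Left-invariant metrics}

Section~\ref{sec:block} uses only left invariance of the metric.  Right
invariance is needed to make the indicators of balls class functions, so
that Lemma~\ref{lem:cyclic} applies.  The group of orientation-preserving
rigid motions of the plane, with a left-invariant Riemannian metric, is a
natural example that our argument does not cover.

\begin{question}
Does Theorem~\ref{thm:main} hold for groups with a doubling metric that is
only left-invariant?
\end{question}

\end{document}
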